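\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{natbib}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prp}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{remark}{Remark}

\def\C{\mathbb{C}}
\def\F{\mathbb{F}}
\def\PP{\mathbb{P}}
\def\R{\mathcal{R}}
\def\M{\mathcal{M}}
\def\m{\mathfrak{m}}

\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Rat}{Rat}

\begin{document}

\title{Lyubeznik's question on minimal resultant systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $s$ binary forms of degrees $d_1\le\dots\le d_s$ we construct $1+\sum_{j\le s-2}(d_j+1)$ integer polynomials in their coefficients, which vanish simultaneously if and only if the forms have a common root. This answers a question of Lyubeznik from 1995. For $s>n$ forms of degree $d$ in $n$ variables we determine the least number of such polynomials up to an absolute constant factor, and asymptotically when $d\ge3$ and both $s-n$ and the number of monomials grow.
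\end{abstract}

\maketitle

\section{Introduction}

A basic fact of elimination theory is that the solvability of a system of homogeneous equations is decided by finitely many polynomials in its coefficients. Any such collection is called a \emph{resultant system}. When there are as many equations as variables, the resultant alone suffices. For overdetermined systems the classical constructions produce very many polynomials, and one would like to know how many are needed. For $s$ binary forms of degrees $d_1\le\dots\le d_s$, \cite{Lyubeznik95} proved that at least
$$1+\sum_{j=1}^{s-2}(d_j+1)$$
are needed if $d_{s-2}\neq d_s$. He attained this number for $s=3$ and asked whether it can always be attained; see Questions 1 and 2 of his paper and the account in \citet[\S 1.1]{DTZ26}. In this paper we show that it can, and we also find the order of magnitude of the minimum in any number of variables.

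Let $K$ be an algebraically closed field and $S_d$ the space of forms of degree $d$ in $n\ge2$ variables over $K$. For positive integers $d_1\le\dots\le d_s$, let $\R\subset S_{d_1}\times\dots\times S_{d_s}$ be the variety of tuples $f=(f_1,\dots,f_s)$ with a common zero in $\PP^{n-1}$. A resultant system is a set of polynomials whose zero set is $\R$. We denote by $\rho$ the least cardinality of a resultant system, that is, the arithmetic rank of $\R$. For $n=2$ we set
$$\Lambda=\sum_{j=1}^{s-2}(d_j+1).$$
Our main result is:

\begin{thm}\label{thm:binary}
Let $n=2$ and $s\ge2$. There are explicit homogeneous polynomials $q_0,\dots,q_\Lambda$ with integer coefficients that form a resultant system over every algebraically closed field. In particular $\rho\le\Lambda+1$.
\end{thm}

From now on, except in \S\ref{sec:binary}, we take $K=\C$. Lyubeznik's lower bound shows that Theorem \ref{thm:binary} is optimal unless the three largest degrees coincide. The next result concerns that case. We write $\alpha(d)$ for the number of ones in the binary expansion of $d$, and we count $1$ as a prime power.

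\begin{thm}\label{thm:optimal}
Let $n=2$ and $s\ge3$. If $d_{s-2}<d_s$, or if $d_s$ is a prime power, then $\rho=\Lambda+1$. If all degrees are equal to an arbitrary $d$, then
$$(s-2)(d+1)+2-\alpha(d)\ \le\ \rho\ \le\ (s-2)(d+1)+1.$$
\end{thm}

Next let $n$ be arbitrary, let all degrees be equal to $d$, and set $N=\dim S_d=\binom{n+d-1}{d}$. For $s>n$, \cite{DTZ26} recently proved that $\rho\le sN-n^2+1$. For $d=1$ this is an equality, by \cite{BS90}. For $d\ge2$ and $n\ge3$ we are not aware of an earlier lower bound beyond the codimension $s-n+1$ of $\R$.

\begin{thm}\label{thm:lower}
Let $s>n\ge2$ and $d\ge2$. Then
\begin{enumerate}[(i)]
\item $\rho\ge(s-n)(N-n+1)+1$;
\item $\rho\ge\big(1-\frac{7}{s-n+1}-\frac{14}{n-1}\big)sN$, provided that $d\ge3$;
\item $\rho\ge sN/50$.
\end{enumerate}
\end{thm}

Thus a single extra equation makes $\rho$ jump from $1$ to a fixed fraction of the number of coefficients. For instance, $n+1$ quadrics in $n$ variables require on the order of $n^3$ polynomials, although $\R$ has codimension two.

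\begin{cor}\label{cor:order}
For all $s>n\ge2$ and $d\ge1$ we have
$$\tfrac1{50}(sN-n^2+1)\ \le\ \rho\ \le\ sN-n^2+1.$$
Moreover $\rho/(sN)\to1$ along every sequence of parameters with $d\ge3$, $s-n\to\infty$ and $N\to\infty$.
\end{cor}

The upper bound in the corollary is never exact for $d\ge3$, since the following one is smaller by $N-\binom{n+1}{2}$.

\begin{prp}\label{prp:upper}
For $s>n\ge2$ we have $\rho\le(s-1)N-\binom n2+1$.
\end{prp}

We do not determine $\rho$ exactly when $n\ge3$ and $d\ge2$, nor for binary forms whose three largest degrees are equal and not a prime power. For three binary sextics we only know that $\rho$ is $7$ or $8$.

Resultant systems of binary forms were obtained from minors of generalized Sylvester matrices by \cite{Kakie76}, and \cite{CMSS25} found generators of the ideal of $\R$ for equal degrees. With $d=d_s$, \cite{Enc98} gave a system of size $O(s^2d)$. The smallest systems known so far for general $s$ were those of \cite{DTZ26}, in characteristic zero, of size $s(d+1)-3$ for equal degrees and $(2s-1)(d+1)-3$ in general. Both of these constructions use resultants of linear combinations of the forms. Our polynomials are not of that kind, and their degrees are much larger. The device of adding up polynomials of the same level in a ranked family goes back to \cite{SV79} and underlies the equations for determinantal varieties in \cite{BS90}. The latter paper also bounds arithmetic rank from below through the cohomology of the complement, as we do in \S\ref{sec:optimal}. Prime powers enter there in the same way as in the bounds of \cite{Vassiliev92} for the Schwarz genus of polynomial root finding.

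\section{Proof of Theorem \ref{thm:binary}}\label{sec:binary}

In this section $n=2$ and $K$ has arbitrary characteristic. A \emph{type} is a tuple of integers $\tau=(i;a_i,\dots,a_s)$ with
$$1\le i\le s-1,\qquad d_i=a_i\ge a_{i+1}\ge\dots\ge a_s=0.$$
Every $f\notin\R$ has a type: $i$ is the least index with $f_i\neq0$, and $a_j=\deg\gcd(f_1,\dots,f_j)$ for $j\ge i$. The \emph{level} of $\tau$, and of any $f$ of type $\tau$, is
$$\lambda(\tau)=\sum_{j<i}(d_j+1)+\sum_{j>i}a_j.$$
Since $a_s=0$ and $a_{j+1}\le d_i\le d_j$ for $i\le j\le s-2$, we have
\begin{equation}\label{eq:level}
0\le\lambda(\tau)\le\Lambda-(s-1-i).
\end{equation}
The main step is to find a single polynomial that detects each type.

\begin{prp}\label{prp:types}
For every type $\tau=(i;a_i,\dots,a_s)$ there is a homogeneous polynomial $p_\tau$ of positive degree, with integer coefficients independent of $K$, such that:
\begin{enumerate}[(i)]
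\item if $p_\tau(f)\neq0$, then $f_i\neq0$ and $\deg\gcd(f_1,\dots,f_j)\le a_j$ for all $j\ge i$;
\item if $f$ has type $\tau$, then $p_\tau(f)\neq0$.
\end{enumerate}
\end{prp}
\begin{proof}
See \S\ref{subsec:types}.
\end{proof}

\begin{lem}\label{lem:monotone}
If $p_\tau(f)\neq0$, then $f\notin\R$, and either $f$ has type $\tau$ or its level is less than $\lambda(\tau)$.
\end{lem}
\begin{proof}
Part (i) of Proposition \ref{prp:types} with $j=s$ gives $f\notin\R$. Let $\tau'=(i';a'_{i'},\dots,a'_s)$ be the type of $f$. The same statement gives $i'\le i$ and $a'_j\le a_j$ for $j\ge i$. For $i'\le j<i$ we have $a'_{j+1}\le d_{i'}\le d_j$. Hence
$$\lambda(\tau)-\lambda(\tau')=\sum_{j=i'}^{i-1}(d_j+1-a'_{j+1})+\sum_{j>i}(a_j-a'_j)\ \ge\ (i-i')+\sum_{j>i}(a_j-a'_j),$$
and the right side is positive unless $\tau'=\tau$.
\end{proof}

Replacing the $p_\tau$ by powers, we may assume that they all have the same degree. Define
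$$q_\ell=\sum_{\lambda(\tau)=\ell}p_\tau,\qquad \ell=0,\dots,\Lambda.$$
By Lemma \ref{lem:monotone} every $q_\ell$ vanishes on $\R$. Let $f\notin\R$ have type $\tau$ and level $\ell$. Then $0\le\ell\le\Lambda$ by \eqref{eq:level}. By Lemma \ref{lem:monotone} all summands of $q_\ell$ other than $p_\tau$ vanish at $f$, so that $q_\ell(f)=p_\tau(f)\neq0$. This proves Theorem \ref{thm:binary}. We note for later use that the level of $f\notin\R$ is the least $\ell$ with $q_\ell(f)\neq0$.

\subsection{Proof of Proposition \ref{prp:types}}\label{subsec:types}

We run a recursive gcd computation in which the degrees of the successive gcd's are prescribed by $\tau$. Ordinary subresultants are not suitable for this, because they may vanish when the gcd has a root at infinity. We use Wronskians instead, at the cost of obtaining only a power of the gcd.

Call the variables $x,y$, and let $D^{(l)}$ be the $l$th Hasse derivative, given by $D^{(l)}x^b=\binom bl x^{b-l}$. For $v_1,\dots,v_r\in S_b$ with $b\ge r-1$, consider
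$$\det\big(D^{(l-1)}v_j(x,1)\big)_{1\le l,j\le r}.$$
This is multilinear and alternating in the $v_j$. If $v_j(x,1)=x^{b_j}$ with distinct $b_j$, it is an integer multiple of $x^{\sum b_j-\binom r2}$. So its degree is always at most $r(b-r+1)$, and we let $\Wr(v_1,\dots,v_r)\in S_{r(b-r+1)}$ be its homogenization to that degree. On the monomial basis of $S_{r-1}$ the matrix is unitriangular. Therefore $\Wr$ is a non-zero constant on every basis of $S_{r-1}$. For any form $h$, the Leibniz rule shows that replacing each $v_j$ by $hv_j$ multiplies the matrix by a triangular matrix with diagonal entries $h(x,1)$. Hence
\begin{equation}\label{eq:wr}
\Wr(hv_1,\dots,hv_r)=h^r\Wr(v_1,\dots,v_r).
\end{equation}
These properties are standard; see for example \cite{SV86}.

Let $F\in S_m$, $G\in S_{m'}$ and $0\le a<\min(m,m')$. Set $r=m+m'-2a$. Multiply $F$ by the monomials of degree $m'-a-1$ and $G$ by the monomials of degree $m-a-1$. This gives $r$ forms of degree $r+a-1$, and we let
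$$W_a(F,G)\in S_{ra}$$
be their Wronskian. Its coefficients are integer polynomials, bihomogeneous in the coefficients of $F$ and $G$, and $W_a(0,G)=0$.

\begin{lem}\label{lem:wronskian}
Suppose $F\neq0$. If a form $h$ divides $F$ and $G$, then $h^r$ divides $W_a(F,G)$. If $h=\gcd(F,G)$ has degree exactly $a$, then $W_a(F,G)$ is a non-zero scalar multiple of $h^r$.
\end{lem}
\begin{proof}
The $r$ forms above can be written as $hv_1,\dots,hv_r$ with $v_j\in S_{r+a-1-\deg h}$. If $\deg h>a$, the $v_j$ are linearly dependent and $W_a(F,G)=0$. Otherwise \eqref{eq:wr} applies. This proves the first claim. In the second, $F/h$ and $G/h$ are coprime forms of positive degrees $m-a$ and $m'-a$, and the $v_j$ are the rows of their Sylvester matrix. So the $v_j$ are a basis of $S_{r-1}$, and we conclude by \eqref{eq:wr}.
\end{proof}

Fix $\tau=(i;a_i,\dots,a_s)$. For $j=i,\dots,s$ we define positive integers $e_j$, and forms $G_j\in S_{e_ja_j}$ whose coefficients are homogeneous integer polynomials in those of $f$. Start with $e_i=1$ and $G_i=f_i$. For $j>i$ write $e=e_{j-1}$. If $a_j=a_{j-1}$, set $e_j=e$ and $G_j=G_{j-1}$. If $a_j<a_{j-1}$, set
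$$G_j=W_{ea_j}(G_{j-1},f_j^{\,e}),\qquad r=e(a_{j-1}+d_j-2a_j),\qquad e_j=er.$$
This is defined because $a_j<a_{j-1}\le d_i\le d_j$, and $G_j$ has degree $rea_j=e_ja_j$. Since $a_s=0$, the form $G_s$ is a constant. We define $p_\tau(f)=G_s$.

Suppose $p_\tau(f)\neq0$. As $G_{j-1}=0$ implies $G_j=0$, all the $G_j$ are non-zero, and in particular $f_i\neq0$. Set $g_j=\gcd(f_1,\dots,f_j)$ for $j\ge i$. We claim that $g_j^{e_j}$ divides $G_j$. This is clear for $j=i$, and the induction step is clear when $a_j=a_{j-1}$. When $a_j<a_{j-1}$, the form $g_j^e$ divides both $G_{j-1}$ and $f_j^e$, so $g_j^{er}$ divides $G_j$ by Lemma \ref{lem:wronskian}. Comparing degrees we get $\deg g_j\le a_j$, which is (i).

Suppose now that $f$ has type $\tau$. We claim that $G_j$ is a non-zero scalar multiple of $g_j^{e_j}$. Again only the step with $a_j<a_{j-1}$ needs an argument. There, by induction,
$$\gcd(G_{j-1},f_j^e)=\gcd(g_{j-1}^e,f_j^e)=g_j^e$$
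has degree exactly $ea_j$, and Lemma \ref{lem:wronskian} applies. Taking $j=s$ gives (ii).

\begin{remark}
For three quadratic forms there is one type of each level $0,1,2,3$. Up to signs and powers the resulting system is
$$\Res(f_1,f_2),\quad\Res\big(\Wr(f_1,f_2),f_3\big),\quad\Res(f_1,f_3),\quad\Res(f_2,f_3).$$
By Theorem \ref{thm:optimal}, no three polynomials suffice over $\C$.
\end{remark}

\section{Proof of Theorem \ref{thm:optimal}}\label{sec:optimal}

The upper bounds are Theorem \ref{thm:binary}. The lower bound for $d_{s-2}<d_s$ is due to \cite{Lyubeznik95}; see also Remark \ref{rem:lyubeznik} below. So we assume $d_{s-2}=d_s=d$. Let $U$ be the complement of $\R$ in the space of coefficients, whose dimension is $M=\Lambda+2d+2$. Homology and cohomology have coefficients in $\F_p$, for a prime $p$ to be specified.

\begin{lem}\label{lem:vanishing}
Let $O\subset\C^M$ be the complement of the common zero set of $r$ polynomials. Then $H^l(O)=0$ for $l\ge M+r$, and $H^l_c(O)=0$ for $l\le M-r$.
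\end{lem}
\begin{proof}
The set $O$ is covered by $r$ open sets, all of whose intersections are smooth affine varieties of dimension $M$. These have no cohomology above degree $M$ \citep{AF59}. The first claim follows from the Mayer--Vietoris sequence by induction on $r$, and the second by Poincar\'e duality.
\end{proof}

Let $\Rat_d(\PP^m)$ be the space of $(m+1)$-tuples of monic complex polynomials of degree $d$ without a common root. We use the following description of its homology. The algebra $H_*(\Omega^2S^{2m+1})$ has classes $\xi_l$, $l\ge0$, of degree $2mp^l-1$ and weight $p^l$. For $p=2$ it is the polynomial algebra on the $\xi_l$. For odd $p$ it is the exterior algebra on the $\xi_l$ tensored with the polynomial algebra on their Bocksteins $\beta\xi_l$, $l\ge1$, which have weight $p^l$ as well \citep{CLM76}. By \cite{CCMM91,CCMM93}, the graded vector space $H_*(\Rat_d(\PP^m))$ is isomorphic to the span of the monomials of weight at most $d$.

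\begin{lem}\label{lem:equal}
Suppose all degrees are equal to $d$. Set $\gamma=1$ if $d$ is a power of $p$, and $\gamma=\alpha(d)$ if $p=2$. Then $H^l(U)\neq0$ for some $l\ge2(s-1)d+2s-1-\gamma$.
\end{lem}
\begin{proof}
Let $m=s-1$ and let $\delta$ be the top degree of $H_*(\Rat_d(\PP^m))$. If $d=p^l$, the class $\xi_l$ shows that $\delta\ge2md-1$. If $p=2$, the product of the $\xi_l$ over the binary digits of $d$ shows that $\delta\ge2md-\alpha(d)$. Evaluation at $(x,y)=(1,0)$ is a map $U\to\C^s\setminus\{0\}$. It is equivariant for $\mathrm{GL}_s(\C)$, which acts transitively on the base, so it is a fibre bundle. Its fibre over $(1,\dots,1)$ is $\Rat_d(\PP^m)$, and the base is homotopy equivalent to $S^{2s-1}$. In the Serre spectral sequence the corner term $E^2_{2s-1,\delta}$ is non-zero and survives. Thus $H_{\delta+2s-1}(U)\neq0$.
\end{proof}

For equal degrees we have $M=s(d+1)$, and Lemmas \ref{lem:vanishing} and \ref{lem:equal} give
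$$\rho\ \ge\ 2(s-1)d+2s-\gamma-s(d+1)\ =\ (s-2)(d+1)+2-\gamma.$$
With $p=2$ this is the second claim of the theorem.

It remains to treat $d_{s-2}=d_s=d$ a power of $p$, with the other degrees arbitrary. Let $C\subset U$ be the set of tuples of level at least $\Lambda-1$. By \eqref{eq:level} their types have $i\ge s-2$. A type with $i=s-1$ has level $\Lambda$, and a type with $i=s-2$ has level $\Lambda-(d+1)+a_{s-1}$. Hence
$$C=\{f\in U:\ f_1=\dots=f_{s-3}=0,\ \text{ and } f_{s-2},f_{s-1}\text{ are linearly dependent}\}.$$
Up to isomorphism, this closed subvariety of $U$ depends only on $d$. On the other hand, $U\setminus C$ is the complement of the common zero set of $q_0,\dots,q_{\Lambda-2}$. By Lemma \ref{lem:vanishing}, $H_c^l(U\setminus C)=0$ for $l\le M-\Lambda+1=2d+3$. The long exact sequence of cohomology with compact supports then gives
\begin{equation}\label{eq:C}
H_c^{2d+2}(U)\cong H_c^{2d+2}(C).
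\end{equation}

Consider first three forms of degree $d$, so that $M=3d+3$. By Lemma \ref{lem:equal} we have $H^l(U)\neq0$ for some $l\ge4d+4$. By Theorem \ref{thm:binary} and Lemma \ref{lem:vanishing}, necessarily $l=4d+4$. Poincar\'e duality gives $H_c^{2d+2}(U)\neq0$, and so $H_c^{2d+2}(C)\neq0$. Now \eqref{eq:C} shows that $H_c^{2d+2}(U)\neq0$ for all the degree sequences under consideration. By Lemma \ref{lem:vanishing} we get $2d+2>M-\rho$, that is $\rho\ge\Lambda+1$.

\section{Proof of Theorem \ref{thm:lower}}

Set $k=n-1$ and $c=s-k\ge2$, and call the variables $x_0,\dots,x_k$. We identify $S_d$ with the polynomials of degree at most $d$ on the chart $x_0=1$. The idea is to study $\R$ near a system with many common zeros, each of which contributes a branch of $\R$. If the zeros are held fixed, at most $N$ of them impose independent conditions on a form. Letting them move will allow for about $sN/c$.

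Choose pairwise disjoint, possibly empty, subsets $A_1,\dots,A_c$ of $\{1,\dots,k\}$, with union $A$, and an integer $t$ with $1\le t<d$. Consider forms $y_1,\dots,y_k$ and $u_i,v_i$, $i\in A$, with
$$\deg y_i=d\ \ (i\notin A),\qquad\deg y_i=d-t,\quad\deg u_i=\deg v_i=t\ \ (i\in A).$$
Call such a choice \emph{admissible} if the hypersurfaces $y_i=0$ meet transversally in a finite set $Z\subset\PP^k$, on which $x_0$ and the $v_i$ have no zero. For an admissible choice let $E_j$ be the space of functions on $Z$ given by
$$E_j=\Big(S_d+\sum_{i\in A_j}\frac{u_i}{v_i}S_d\Big)\Big|_Z,\qquad j=1,\dots,c.$$
Admissible choices form a dense open subset of an affine space, on which $\dim E_j$ is lower semicontinuous. Let $r_j\ge1$ be its maximal value, which is attained for a general choice.

\begin{prp}\label{prp:blocks}
$\rho\ge1+\sum_j r_j-\max_j r_j$.
\end{prp}
\begin{proof}
See \S\ref{subsec:blocks}.
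\end{proof}

The right side is non-decreasing in each $r_j$, so we may replace the $r_j$ by lower bounds.

Take first all $A_j$ empty. Then $Z$ is a reduced complete intersection of $k$ forms of degree $d$, and these generate its homogeneous ideal. So $r_j=N-k$ for all $j$, and Proposition \ref{prp:blocks} gives (i).

In general we bound $r_j$ from below by means of the admissible choice
\begin{equation}\label{eq:grid}
y_i=\prod_{l=1}^{\deg y_i}(x_i-lx_0),\qquad v_i=x_0^t,
\end{equation}
with suitable monomials $u_i$. Here $Z$ is a grid, and the monomials in $x_1,\dots,x_k$ in which each $x_i$ has exponent less than $\deg y_i$ are linearly independent on $Z$.

\begin{lem}\label{lem:rank}
Let $d\ge3$, $t=\lfloor d/3\rfloor$ and $a=\#A_j$. Then
$$r_j\ge(a+1)\Big(1-\frac{5a+9}{k}\Big)N.$$
\end{lem}
\begin{proof}
Set $e=d-t$, so that $e\ge2t$, $e\ge2d/3$ and $t\ge d/5$. Use \eqref{eq:grid} with $u_i=x_i^t$. Let $\M$ be the set of monomials in $x_1,\dots,x_k$ of degree at most $d$, in which all exponents are less than $e$ and the exponents of the $x_i$ with $i\in A_j$ are less than $t$. The monomials $\mu$ and $x_i^t\mu$, for $\mu\in\M$ and $i\in A_j$, are pairwise distinct. They lie in $E_j$ and their exponents are less than $e$. Hence $r_j\ge(a+1)\#\M$.

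Among the $N$ monomials of degree at most $d$, the proportion divisible by $x_i^b$, for $b\le d$, is
$$\theta_b=\prod_{l=0}^{b-1}\frac{d-l}{d-l+k}\le\Big(1+\frac kd\Big)^{-b}.$$
Now $(1+k/d)^t\ge tk/d\ge k/5$. Since $e\ge2$, we also have
$$(1+k/d)^e\ge\binom e2(k/d)^2\ge(ek/2d)^2\ge k^2/9.$$
Therefore $\#\M\ge(1-a\theta_t-k\theta_e)N\ge(1-5a/k-9/k)N$.
\end{proof}

For (ii), we may assume that $\theta=1-5/c-14/k$ is positive. Partition $\{1,\dots,k\}$ into $c$ sets $A_j$ of size at most $\lceil k/c\rceil\le k/c+1$. Lemma \ref{lem:rank} gives $r_j\ge\theta(\#A_j+1)N$. The numbers $\#A_j+1$ add up to $s$, and each is at most $\lceil s/c\rceil\le2s/c$. So
$$\rho\ge\theta(1-2/c)sN\ge(1-7/c-14/k)sN.$$

We turn to (iii). Since $N\ge n(n+1)/2\ge3(n-1)$, part (i) gives $\rho\ge\frac23(s-n)N$. This suffices if $s-n\ge0.03s$. Otherwise $s\ge34$, because $s-n\ge1$, and it follows that $k\ge32$ and $k\ge0.94s$. We take $A_1,A_2$ of the same size $a$ and the other $A_j$ empty. Proposition \ref{prp:blocks} gives $\rho>\min(r_1,r_2)$.

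If $d\ge3$, let $a=\lfloor k/10\rfloor$. By Lemma \ref{lem:rank},
$$\min(r_1,r_2)\ge\frac k{10}\Big(\frac12-\frac9{32}\Big)N=\frac{7kN}{320}\ge\frac{sN}{50}.$$
If $d=2$, let $t=1$ and $a=\lfloor k/9\rfloor$, and choose a set $A'\subset\{1,\dots,k\}\setminus A$ of size $a$. Use \eqref{eq:grid}, and for $j=1,2$ let the $u_i$, $i\in A_j$, be the $a$ variables indexed by $A'$. Let $\mu$ run over the square-free monomials of degree at most $2$ in the $k-3a\ge2k/3$ variables not indexed by $A\cup A'$. There are at least $2k^2/9$ of them, and the monomials $\mu$ and $u_i\mu$, $i\in A_j$, are linearly independent elements of $E_j$. As $N=(k+1)(k+2)/2\le0.55k^2$, we obtain
$$\min(r_1,r_2)\ge\frac k9\cdot\frac{2k^2}9\ge\frac{kN}{25}\ge\frac{sN}{50}.$$

\subsection{Proof of Proposition \ref{prp:blocks}}\label{subsec:blocks}

We start with a local statement. Let $T=T_1\oplus\dots\oplus T_c$ be a complex vector space with $\dim T_j=r_j\ge1$, and set $e=\sum_jr_j$ and $r=\max_jr_j$. Let $(B,\m)$ be the regular local ring of germs of holomorphic functions at $0\in T$, and $\m_j\subset B$ the ideal generated by the coordinates of $T_j$.

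\begin{lem}\label{lem:local}
Let $Z$ be a finite set with $\#Z\ge r$, and let $g_{j,z}\in\m_j$ for $1\le j\le c$ and $z\in Z$. Suppose that for each $j$ the linear parts of any $r_j$ of the germs $g_{j,z}$ are linearly independent. Then the germ
$$\bigcup_{z\in Z}\{g_{1,z}=\dots=g_{c,z}=0\}$$
is not the common zero set of fewer than $e-r+1$ elements of $B$.
\end{lem}
\begin{proof}
Set $I_z=(g_{1,z},\dots,g_{c,z})$ and $I=\bigcap_zI_z$. Local cohomology depends only on the radical of the ideal, and vanishes above the number of generators. By the analytic Nullstellensatz it is thus enough to show that $H_I^{e-r+1}(B)\neq0$.

For non-empty $\Sigma\subset Z$ let $I_\Sigma=\sum_{z\in\Sigma}I_z$. By Nakayama's lemma any $r_j$ of the $g_{j,z}$ generate $\m_j$. Hence $I_\Sigma$ is generated by $h(\#\Sigma)$ members of a regular system of parameters, where $h(b)=\sum_j\min(b,r_j)$. So $H^q_{I_\Sigma}(B)=0$ for $q\neq h(\#\Sigma)$, and $I_\Sigma=\m$ if and only if $\#\Sigma\ge r$. We use the Mayer--Vietoris spectral sequence
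$$E_1^{-p,q}=\bigoplus_{\#\Sigma=p+1}H^q_{I_\Sigma}(B)\ \Longrightarrow\ H_I^{q-p}(B),$$
whose first differential is the alternating sum of the natural maps. It was introduced for subspace arrangements by \cite{AGZ03}, and holds for any finite family of ideals in a Noetherian ring by \citet[\S2]{Lyubeznik07}.

The row $q=e$ is the tensor product of $H^e_\m(B)\neq0$ with the chain complex of the simplex on $Z$, truncated to dimensions $p\ge r-1$. Therefore $E_2^{-(r-1),e}$ is a direct sum of $\binom{\#Z-1}{r-1}\ge1$ copies of $H^e_\m(B)$. No higher differential arrives at this term, since the rows $q>e$ are zero. The higher differentials leaving it land in total degree $e-r+2$, in rows $q<e$. A non-zero term in such a row has $\#\Sigma=b<r$. Since $h(b)-b$ is non-decreasing for $b\le r$, its total degree is
$$h(b)-b+1\le h(r)-r+1=e-r+1.$$
So these differentials vanish too, and $H_I^{e-r+1}(B)\neq0$.
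\end{proof}

\begin{remark}\label{rem:lyubeznik}
Lemma \ref{lem:local} contains Lyubeznik's lower bound for binary forms with $d_{s-2}<d_s$. Fix $f_s$ with a set $Z$ of $d_s$ distinct roots in the affine line. For $j<s$ let $f_j$ range over the space $T_j$ of polynomials of degree less than $r_j=\min(d_j+1,d_s)$, and take $g_{j,z}=f_j(z)$. Then $e-r=\Lambda$.
\end{remark}

We return to the forms $y_i,u_i,v_i$, which from now on are general.

\begin{lem}\label{lem:uniform}
For each $j$, the evaluations at any $r_j$ points of $Z$ are linearly independent on $E_j$.
\end{lem}
\begin{proof}
The curve $y_1=\dots=y_{k-1}=0$ is smooth and irreducible, and $Z$ is a general hyperplane section of it in the embedding by forms of degree $\deg y_k$. The monodromy group of the general hyperplane section of an irreducible complex curve is the full symmetric group \citep[Ch.~III, \S1]{ACGH85}. Hence the variety of pairs, consisting of an admissible choice and an ordered $r_j$-tuple of distinct points of $Z$, is irreducible. It is a finite cover of the space of admissible choices. The pairs for which the evaluations are independent form an open subset, which is non-empty by the definition of $r_j$. The complement has smaller dimension, so it does not meet the general fibre.
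\end{proof}

Define a system $f$ of $s=k+c$ forms of degree $d$ by
$$f_i=y_iv_i\ \ (i\in A),\qquad f_i=y_i\ \ (i\le k,\ i\notin A),\qquad f_{k+j}=\sum_{i\in A_j}y_iu_i\ \ (1\le j\le c).$$
The common zeros of $f_1,\dots,f_k$ form a finite set $\Gamma\supset Z$, which does not depend on the $u_i$. At a point of $\Gamma\setminus Z$ we have $y_i\neq0$ for some $j$ and some $i\in A_j$. As $u_i$ is general, $f_{k+j}$ does not vanish there. Thus the zero set of $f$ is exactly $Z$. Moreover $f_1,\dots,f_k$ meet transversally at the points of $Z$, because the $v_i$ do not vanish on $Z$.

For each $j$ consider the surjection
$$S_d^{A_j}\oplus S_d\to E_j,\qquad\big((\varphi_i)_{i\in A_j},\psi_j\big)\mapsto\Big(\psi_j-\sum_{i\in A_j}\frac{u_i}{v_i}\varphi_i\Big)\Big|_Z,$$
and choose a subspace $T_j$ on which it is an isomorphism. For $w\in T=T_1\oplus\dots\oplus T_c$, let $f^w$ be the system obtained by adding $\varphi_i$ to $f_i$ for $i\in A$, and $\psi_j$ to $f_{k+j}$ for $1\le j\le c$.

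Let $w$ be small. By the implicit function theorem, the first $k$ forms of $f^w$ have a unique common zero $z(w)$ near each $z\in Z$, and it is holomorphic in $w$. By the compactness of $\PP^k$, every common zero of $f^w$ is near $Z$, and so it is one of the $z(w)$. At $z(w)$ we have $y_i=-\varphi_i/v_i$ for $i\in A$. Hence the value there of the $(k+j)$th form of $f^w$ is
$$g_{j,z}(w)=\Big(\psi_j-\sum_{i\in A_j}\frac{u_i}{v_i}\varphi_i\Big)\big(z(w)\big).$$
This germ is a combination of the coordinates of $T_j$ with holomorphic coefficients, so it lies in $\m_j$. Its linear part is evaluation at $z$ on $T_j\cong E_j$. By Lemma \ref{lem:uniform} the hypothesis of Lemma \ref{lem:local} holds, and clearly $\#Z\ge r_j$ for all $j$. Finally, $f^w\in\R$ if and only if $g_{1,z}(w)=\dots=g_{c,z}(w)=0$ for some $z\in Z$. So any resultant system restricts to a set of equations for the germ in Lemma \ref{lem:local}, and $\rho\ge e-r+1$.

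\section{Proof of Corollary \ref{cor:order}}

For $d=1$ we have $N=n$, and $\rho=sn-n^2+1$ by \cite{BS90}. For $d\ge2$ the lower bound follows from Theorem \ref{thm:lower}(iii). The upper bound is that of \cite{DTZ26}, and also follows from Proposition \ref{prp:upper}. For the last claim note that $\rho\le sN$. Passing to subsequences, we may assume that either $n\to\infty$ or $n$ is constant. In the first case $\rho/(sN)\to1$ by Theorem \ref{thm:lower}(ii). In the second $s\to\infty$ and $N\to\infty$, and we use Theorem \ref{thm:lower}(i).

\section{Proof of Proposition \ref{prp:upper}}

We refine Kronecker's method of lowering the dimension one equation at a time, by never imposing a condition on the last form. Write $f=(f',g)$ with $f'\in X=S_d^{s-1}$ and $g\in S_d$. Let $Z(f')\subset\PP^{n-1}$ be the zero set of $f'$, and $X_\infty\subset X$ the closed set where $Z(f')$ is infinite. Then $X_\infty\times S_d\subset\R$.

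The connected solvable group $H$ of invertible lower triangular $(s-1)\times(s-1)$ matrices acts on $X$ by taking linear combinations, and it preserves $Z(f')$. If $f'\notin X_\infty$, then $f'$ has $n-1$ linearly independent entries. The triangular matrices that involve only these entries form a subgroup of dimension $\binom n2$, in which $f'$ has trivial stabilizer. So every orbit in $X\setminus X_\infty$ has dimension at least $\binom n2$.

We construct $H$-stable closed sets $X=Y_0\supset Y_1\supset\cdots$ containing $X_\infty$, and polynomials $Q_\ell$ vanishing on $\R$, such that
\begin{enumerate}[(a)]
\item $\dim(Y_\ell\setminus X_\infty)\le(s-1)N-\ell$;
\item $Q_\ell(f',g)\neq0$ whenever $f'\in Y_\ell\setminus Y_{\ell+1}$ and $(f',g)\notin\R$.
\end{enumerate}
By (a) and the bound on orbits, $Y_\ell=X_\infty$ for $\ell>(s-1)N-\binom n2$. By (b), the $Q_\ell$ with $0\le\ell\le(s-1)N-\binom n2$ then form a resultant system.

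Suppose that $Y_\ell$ has been constructed. Let $Y$ be an irreducible component of it not contained in $X_\infty$; it is $H$-stable. Let $Y^\circ$ be the largest open subset of $Y$ that avoids $X_\infty$ and the other components of $Y_\ell$, and over which the reduced variety $\{(f',z):f'\in Y,\ z\in Z(f')\}$ is finite and \'etale. Then $Y^\circ$ is dense and $H$-stable. Let $m\ge0$ be the degree of this cover.

Let $\M$ be the vector space of regular functions $q$ on $Y\times S_d$, homogeneous of degree $m$ in $g$, with the following two properties: $q$ vanishes on $(Y\setminus Y^\circ)\times S_d$, and for each $f'\in Y^\circ$ the polynomial $q(f',\cdot)$ is a scalar multiple of $g\mapsto\prod_{z\in Z(f')}g(z)$. Over a small affine open subset of $Y^\circ$, this product, computed in a suitable chart of $\PP^{n-1}$, is a norm and so has regular coefficients. Multiplying it by a high power of a non-zero function that vanishes outside that open subset, we see that $\M\neq0$.

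The group $H$ acts rationally on $\M$, so by the Lie--Kolchin theorem it has an eigenvector $q_Y$. The set $Y'=\{f'\in Y:q_Y(f',\cdot)=0\}$ is a proper $H$-stable closed subset of $Y$ containing $Y\setminus Y^\circ$. For $f'\in Y\setminus Y'$ we have $q_Y(f',g)=0$ if and only if $(f',g)\in\R$. In particular $q_Y$ vanishes on the intersection of $Y\times S_d$ with the closed set
$$D_Y=\R\ \cup\ \bigcup_{\tilde Y\neq Y}\tilde Y\times S_d,$$
where $\tilde Y$ runs over the other components of $Y_\ell$. By the Nullstellensatz, a power of $q_Y$ is the restriction of a polynomial $Q_Y$ that vanishes on $D_Y$. Then $Q_\ell=\sum_YQ_Y$ and $Y_{\ell+1}=X_\infty\cup\bigcup_YY'$ have the required properties.

\end{document}
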